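\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\LL{{\mathcal L}}
\def\NN{{\mathcal N}}
\def\GG{{\mathcal G}}
\def\RR{{\mathcal R}}
\def\Err{{\mathcal E}}
\def\ep{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\title[Extensive chaos in coupled map lattices]{Extensive chaos in symplectic coupled map lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove lower bounds for the Kolmogorov--Sinai entropy per site of infinite lattices of coupled twist maps, with respect to the Liouville measure. The coupling is a typical time independent pair interaction which decays with the distance. There is no noise, and the one site map may have elliptic islands.

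The main result is an \emph{a posteriori} theorem: growth of the linearized dynamics at a finite resolution implies positive entropy. We give three applications. The entropy per site converges to the entropy of the one site map as the coupling tends to zero. For coupled standard maps it equals $\log(K/2)+o(1)$ for large $K$. Both statements hold for disordered and for translation invariant couplings. Finally, for disordered couplings with power law decay, one horseshoe of dimension close to two gives positive entropy for every small nonzero coupling. This hypothesis is open and dense near the integrable maps, among exact maps. In these chaotic lattices almost no orbit is almost periodic.

The proof rests on changes of the interaction which leave a piece of orbit fixed and shift the spectrum of its linearization.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to show that typical orbits of weakly coupled symplectic lattices are chaotic, and that they produce entropy in proportion to the volume. We place a copy of an area preserving twist map $f$ at each node of $\Z^d$, and we couple the copies by a pair potential which decays with the distance. The initial condition is distributed according to the product of the area measures.

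Much is known about the regular solutions of Hamiltonian lattices. Fr\"ohlich, Spencer and Wayne \cite{FSW} constructed localized almost periodic solutions in random media. Fontich, de la Llave and Sire \cite{FLS} constructed whiskered tori with infinitely many frequencies which do not decay at infinity, for interactions of infinite range, and they suggested that these tori take part in the instability of the system. In these solutions most sites are almost at rest. Statistical mechanics asks what happens when all the sites are excited. Do almost periodic motions have positive probability, as they do in finite dimension, or is the motion chaotic? Numerical experiments favor the second answer \cite{KK,FMV}, and one expects the entropy to be extensive \cite{Ru}.

Space-time chaos has been established for weakly coupled lattices of uniformly expanding or hyperbolic maps \cite{BS,PS,KL}. For maps with elliptic islands the expansion gained during one stretch of time can be lost during the next, and the problem is hard even for one site. Berger and Turaev \cite{BT} showed that maps with positive metric entropy approximate every map with a non-hyperbolic periodic point. Positivity for the standard map with large parameter was proved only recently \cite{OA}, and the value $\log K+O(1)$ was then obtained in \cite{Sl}. These results say nothing about the effect of a coupling, because entropy is not known to be lower semicontinuous. For finitely many standard maps, large Lyapunov exponents are known when independent noise is added at every step \cite{BXYo,BXYa}. The passage to the infinite lattice is discussed in \cite{Kn}.

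Our main result is Theorem~\ref{thm:main}. Like the KAM theorem of \cite{FLS}, it has an \emph{a posteriori} format and does not require the system to be close to integrable or to hyperbolic. It says that a regularized version of the sum of the positive Lyapunov exponents is a lower bound for the entropy per site, up to an explicit error. The regularized quantity can be estimated from short pieces of orbits. The applications are Theorems~\ref{thm:cont}, \ref{thm:horse} and \ref{thm:std}.

A model to keep in mind is the lattice of kicked rotors
\begin{equation}\label{model}
q_x(t+1)-2q_x(t)+q_x(t-1)=K\sin q_x(t)+\ep\sum_{y\ne x}J_{xy}\sin\big(q_y(t)-q_x(t)\big),
\end{equation}
where the constants $J_{xy}=J_{yx}$ are chosen once and for all, independently and uniformly in $[-|x-y|^{-\alpha},|x-y|^{-\alpha}]$, with $\alpha>d$. We prove that if $K$ is large then, for every $0<\ep\le1$, the entropy per site is almost surely positive.

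The mechanism uses the infinite size of the lattice. Fix an orbit during a time $T$, and a block of $n\gg T$ sites. The block contains about $n^2/2$ coupling constants, and the orbit imposes only $nT$ linear conditions on them. We exhibit a change of the constants which leaves the orbit \emph{exactly} as it is and which adds a multiple of the identity to the linearized equation, up to an error of small rank. Therefore the spectrum of the linearized equation cannot concentrate at zero. Such a concentration is the form taken by the cancellations over long times.

Several ingredients come from elsewhere. The relation between entropy and the determinant of the linearized equation is the Thouless formula; see \cite{LT} for coupled kicked rotors. The control of a density of states by a spectral shift is due to Wegner \cite{We}, and such estimates are used to bound Lyapunov exponents in \cite{SS}. Conditioning a random interaction on the forces it has produced is a device of Bolthausen \cite{Bo}. Perturbations which fix an orbit and change its derivative are used in finite dimension by Kaloshin and Hunt \cite{KH}.

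\begin{remark}
We point out what is not proved here. Time is discrete, so the autonomous flows treated in \cite{FLS} are not covered. The interaction must contain a random part of infinite range, although it may be very small. The applications need some chaos in the one site map, and they give no lower bound when that map is exactly integrable. We make no claim about ergodicity in time.
\end{remark}

\section{Basic setup and preliminaries}

\subsection{Phase space and lattice maps}
Let $\T=\R/2\pi\Z$. The phase space is $(\T^2)^{\Z^d}$, $d\ge1$, with points $z=(q_x,p_x)_x$. The measure $\mu$ is the product of the normalized areas. The one site map $f$ is a \emph{twist map}, by which we mean a $C^\infty$ diffeomorphism of $\T^2$ with
\[
Df=\begin{pmatrix}a&b\\ *&a'\end{pmatrix},\qquad \det Df=1,\qquad b>0 .
\]
We write $h(f)$ for its entropy with respect to area, and $L_f=2+\|Df\|_{C^1}+\|1/b\|_{C^0}$.

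We use the maximum norm on $\Z^d$ and the decay function
\[
\Gamma(j)=|j|^{-\alpha}e^{-\beta|j|^\theta},\qquad \alpha>d,\quad\beta\ge0,\quad 0<\theta\le1,\quad\theta<d/2 .
\]
This includes all summable power laws and, when $d\ge3$, exponential decay at any rate. Let $\Z^d_+$ contain one vector from each pair $\pm j\ne0$. The interaction is the formal sum
\begin{equation}\label{U}
U(q)=\ep\sum_{x\in\Z^d}\sum_{j\in\Z^d_+}\big(V_j+\sigma\Gamma(j)W_{x,j}\big)(q_x,q_{x+j}),\qquad 0<\ep,\sigma\le1 .
\end{equation}
The $V_j$ are arbitrary functions on $\T^2$ with $\|V_j\|_{C^3}\le C_V\Gamma(j)$. The $W_{x,j}$ depend on a family $\xi$ of independent variables, uniform in $[-1,1]$, in one of two ways.
\begin{enumerate}
\item[{\bf D}] (Disordered.) $W_{x,j}(q,q')=\xi_{x,j}\cos(q-q')$.
\item[{\bf T}] (Translation invariant.) Here we require $\beta>0$. For all $x$,
\[
W_{x,j}(q,q')=\sum_{k,l\ge0}\xi_{j,k,l}\,w_kw_l\,e_k(q)e_l(q'),\qquad w_k=e^{-\log^2(k+1)},
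\]
where $e_0,e_1,e_2,\dots$ are $1,\cos q,\sin q,\cos2q,\dots$. These potentials are $C^\infty$.
\end{enumerate}
The lattice map $F:z(t)\mapsto z(t+1)$ is
\begin{equation}\label{F}
(q_x(t+1),\tilde p_x)=f(z_x(t)),\qquad p_x(t+1)=\tilde p_x-\partial_xU(q(t+1)).
\end{equation}
It is a homeomorphism which preserves $\mu$. The \emph{finite system} on a cube $\Lambda$ is obtained by keeping the terms of \eqref{U} with both sites in $\Lambda$. It also preserves the product measure. We write $N=|\Lambda|$, and $\lim_\Lambda$ is taken along the cubes $[0,n)^d$.

The symbols $\PP,\EE$ refer to independent $\xi$ and $z(0)$, the latter with law $\mu$. Constants $C,c>0$ depend only on $d,\alpha,\beta,\theta,C_V$, and constants $C_f,c_f$ may also depend on $f$. For every $\xi$ we have
\begin{equation}\label{bounds}
|\partial_xU|+\sum_y|\partial_x\partial_yU|+\sum_{y,y'}|\partial_x\partial_y\partial_{y'}U|\le C\ep .
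\end{equation}
In particular $t\mapsto z_x(t)$ is a $C\ep$-pseudo-orbit of $f$.

\subsection{Entropy per site}
Divide $\T$ into $2^m$ equal arcs and $\T^2$ into the corresponding squares. We call these the cells of level $m$. Let $Y_m$ be the list of the cells which contain $z_x(t)$, for $x\in\Lambda$ and $0\le t\le T$. We denote Shannon entropy by $\Ent$.

\begin{defi}
For fixed $\xi$, the entropy per site of $F$ is
\[
h=\sup_m\ \lim_{T\to\infty}\ \lim_\Lambda\ \frac{\Ent_\mu(Y_m)}{NT}.
\]
\end{defi}

In case {\bf T} the limits exist by subadditivity, and $h$ is the entropy of the action of $\Z^{d+1}$ by space and time shifts. In case {\bf D} they exist for almost every $\xi$ and do not depend on $\xi$, by the subadditive ergodic theorem \cite{AK}. Without coupling, $h=h(f)$.

We obtain the same number if $Y_m$ is computed from the finite system on $\Lambda$; see Appendix~\ref{app}. In Sections~\ref{sec:shift}--\ref{sec:appl} we work with finite systems.

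\subsection{The linearized equation}
Let $(u,v)$ be a variation of $(q,p)$ along an orbit of the finite system. Write $a_t,b_t,a'_t$ for the diagonal matrices obtained by evaluating $a,b,a'$ at the points $z_x(t)$. From \eqref{F},
\begin{equation}\label{v}
v(t)=b_t^{-1}\big(u(t+1)-a_tu(t)\big).
\end{equation}
Eliminating $v$ gives
\begin{equation}\label{lin}
b_t^{-1}u(t+1)+b_{t-1}^{-1}u(t-1)-\big(a_tb_t^{-1}+a'_{t-1}b_{t-1}^{-1}\big)u(t)+D^2U(q(t))\,u(t)=0 .
\end{equation}
Let $H$ be the symmetric $NT\times NT$ matrix given by the left-hand side of \eqref{lin}, for $1\le t\le T$, with $u(0)=u(T+1)=0$. Let $\NN(H,s)$ be the number of its eigenvalues in $[-s,s]$, and let $\mathbf b=\prod_{t=1}^T\det b_t$. We define
\begin{align*}
\LL(\eta)&=\liminf_{T\to\infty}\ \liminf_\Lambda\ \frac1{NT}\,\EE\log\big(\mathbf b\,|\det(H-i\eta)|\big),\\
\omega(s)&=\sup_T\ \limsup_\Lambda\ \frac1{NT}\,\EE\,\NN(H,s),\qquad\quad
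\Err(\eta)=\int_0^\infty\frac{\eta^2\,\omega(s)}{s(s^2+\eta^2)}\,ds .
\end{align*}
The number $\mathbf b\,|\det H|$ is the Jacobian of $u(1)\mapsto u(T+1)$ when $u(0)=0$. So $\LL(\eta)$ is the rate of volume growth per site, with the eigenvalues smaller than $\eta$ disregarded.

\section{Formulation of the results}

We set
\[
\gamma=\frac d{2\alpha+5d},\qquad \chi=\frac d{2\theta}>1 .
\]
We first state the \emph{a posteriori} theorem.

\begin{thm}\label{thm:main}
For every twist map $f$ and every $\eta>0$,
\begin{equation}\label{apost}
\EE h\ge\LL(\eta)-\Err(\eta).
\end{equation}
If $\beta=0$, then $\Err(\eta)\le C\big(\eta/(\ep\sigma)\big)^\gamma$. If $\beta>0$ and $\eta\le\ep\sigma^3L_f^{-2}$, then in both cases {\bf D} and {\bf T} we have $\Err(\eta)\le C\big(\log(\ep\sigma/\eta)\big)^{1-\chi}$.
\end{thm}

The first application says that a weak coupling does not destroy the chaos of the sites, however non-uniform that chaos is.

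\begin{thm}\label{thm:cont}
Fix a twist map $f$ and $\sigma>0$. In both cases {\bf D} and {\bf T}, $h\to h(f)$ in probability as $\ep\to0$.
\end{thm}

In case {\bf D} this is convergence of numbers. The second application does not assume $h(f)>0$. Its hypothesis concerns only a set of zero area.

\begin{thm}\label{thm:horse}
Consider case {\bf D} with $\beta=0$, and fix $\sigma>0$. Assume that $f$ has a compact invariant uniformly hyperbolic set $X$ with Hausdorff dimension $\dim X>2-\gamma$. Let $2-\dim X<\nu<\gamma$. Then there is $\ep^*>0$ such that, for each $0<\ep<\ep^*$, almost surely
\[
h\ge\ep^\nu .
\]
\end{thm}

\begin{cor}\label{cor:generic}
The hypothesis of Theorem~\ref{thm:horse} holds on a $C^\infty$ open set of twist maps whose closure contains every twist map with a non-hyperbolic periodic point. In particular the closure contains all the exact symplectic maps near $(q,p)\mapsto(q+p,p)$.
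\end{cor}

Horseshoes of dimension close to two also appear in every generic conservative unfolding of a homoclinic tangency \cite{Go}.

We now turn to the standard map $f(q,p)=(q+p,\ p+K\sin(q+p))$. Chirikov \cite{Ch} predicted that its entropy is close to $\log(K/2)$ for large $K$. It has elliptic islands for a residual set of large $K$ \cite{Du}. The proof of the next theorem does not use \cite{OA,Sl}.

\begin{thm}\label{thm:std}
Let $f$ be the standard map.
\begin{enumerate}
\item[A)] There are $K_0,c>0$ such that, if $K\ge K_0$ and $\ep\sigma\ge e^{-\sqrt K}$, then
\[
|h-\log(K/2)|\le K^{-c}.
\]
This holds almost surely in case {\bf D}, and with probability at least $1-K^{-c}$ in case {\bf T}.
\item[B)] Consider case {\bf D} with $\beta=0$, and fix $\sigma>0$. There is $K_1$ such that, for each $K\ge K_1$ and each $0<\ep\le1$, almost surely $h>0$.
\end{enumerate}
\end{thm}

Part B contains the statement about \eqref{model}. Part A applies, for instance, to standard maps with a nearest neighbor coupling of order one, after a translation invariant change of the potential of size $e^{-\sqrt K}$.

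Finally, we return to the question of the Introduction. We call an orbit almost periodic if each coordinate $t\mapsto z_x(t)$ is almost periodic in the sense of Bohr.

\begin{cor}\label{cor:ap}
Whenever $h>0$, the almost periodic orbits of $F$ form a set of $\mu$-measure zero (for almost every $\xi$, in case {\bf D}).
\end{cor}

Thus the invariant tori on which the motion is a rotation are negligible all together, whatever their dimension, regularity or frequencies.

The proof has three stages.
\begin{enumerate}
\item In Section~\ref{sec:shift} we bound $\omega$. The randomness of the interaction is exploited only there.
\item In Section~\ref{sec:entropy} we prove \eqref{apost}.
\item In Section~\ref{sec:coupling} we bound $\LL(\eta)$ from below in terms of hyperbolic pieces of one site pseudo-orbits. The applications follow in Section~\ref{sec:appl}.
\end{enumerate}

\section{The spectral shift}\label{sec:shift}

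\begin{pro}\label{pro:wegner}
If $\beta=0$, then $\omega(s)\le C\big(s/(\ep\sigma)\big)^\gamma$ for all $s>0$. If $\beta>0$, then in both cases
\[
\omega(s)\le C\big(\log(\ep\sigma/s)\big)^{-\chi}\qquad\text{for }0<s\le\ep\sigma^2/L_f .
\]
\end{pro}

\begin{remark}
For general ergodic Jacobi operators the available modulus of continuity is $1/\log(1/s)$ \cite{CS}. It just fails to make $\Err(\eta)$ finite.
\end{remark}

Let $J\ge2$ be an integer, to be chosen, and let $T_0=\lceil J^{d/2}\rceil$. Cut $[1,T]$ into intervals of length $T_0$ and at most one shorter interval. This changes $H$ by a matrix of rank at most $2NT/T_0$. By the invariance of $\mu$, each resulting block has the law of a matrix $H$ with $T\le T_0$. Hence
\begin{equation}\label{cut}
\omega(s)\le CJ^{-d/2}+\max_{T\le T_0}\ \limsup_\Lambda\frac{\EE\,\NN(H,s)}{NT}.
\end{equation}
For the rest of this section we assume $T\le T_0$.

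\subsection{Changing the interaction without changing the orbit}
The next lemma applies to a finite system on a cube, or to one with periodic boundary conditions.

\begin{lem}\label{lem:shift}
Suppose we are given finitely many disjoint groups of the variables $\xi$, indexed by $B$, each with at most $n_*$ elements. For each $B$, let $g_B(q)$ be a function which depends measurably on the orbit $z(0),\dots,z(T)$. Assume:
\begin{enumerate}
\item Up to an additive constant, adding $g_B$ to $U$ is the same as adding to $\xi$ a vector $\Delta_B$ supported in the group $B$, and $|\Delta_B|_\infty\le\Delta_*$.
\item $\nabla g_B(q(t))=0$ for $1\le t\le T$.
\end{enumerate}
Then for every $\tau>0$ there are random numbers $\tau_B$, with $\PP(\tau_B\ne\tau)\le n_*\Delta_*\tau$, such that $\xi'=\xi+\sum_B\tau_B\Delta_B$ has the following properties. The pairs $(\xi',z(0))$ and $(\xi,z(0))$ have the same law, and they produce the same orbit up to time $T$.
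\end{lem}

\begin{proof}
Fix $z(0)$ and the variables outside the groups, so that $\xi$ is uniform in a finite dimensional cube. The force $\zeta_t=\nabla U(q(t))$ is an affine function of $\xi$. Its coefficients depend only on $q(t)$, hence only on $\zeta_1,\dots,\zeta_{t-1}$.

A uniform law on a polytope, conditioned on the value of an affine map, is uniform on the fiber. By induction on $t$, the law of $\xi$ given $\zeta_1,\dots,\zeta_T$ is therefore uniform on the intersection of the cube with the affine space
\[
\{\xi'':\ \nabla U_{\xi''}(q(t))=\zeta_t,\ 1\le t\le T\}.
\]
All the points of this polytope give the same orbit, and so the same vectors $\Delta_B$. These vectors are parallel to the affine space, by (2).

On each segment in which a line of direction $\Delta_B$ meets the polytope, translate by $\tau\Delta_B$ modulo the length of the segment. (If $\Delta_B=0$, do nothing and put $\tau_B=\tau$.) This map preserves the uniform law. Let $\xi'$ be the image of $\xi$ under the composition of these maps over all $B$. The groups are disjoint, so $\tau_B=\tau$ unless some variable of the group $B$ is within $\tau\Delta_*$ of $\pm1$.
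\end{proof}

Let $H'$ be the matrix associated to $(\xi',z(0))$. Then $H'-H$ acts at time $t$ as $\sum_B\tau_BD^2g_B(q(t))$. Suppose that $H'-H\ge3s$, as a quadratic form, on a subspace of codimension $\mathsf k$. By the min-max principle, the number of eigenvalues of $H'$ in $(-\infty,s]$ is at most $\mathsf k$ plus the number of eigenvalues of $H$ in $(-\infty,-s)$. Since $H$ and $H'$ have the same law,
\begin{equation}\label{count}
\EE\,\NN(H,s)\le\EE\,\mathsf k .
\end{equation}

\subsection{Proof of Proposition~\ref{pro:wegner} for disordered couplings}
Cover all but $o(N)$ sites of $\Lambda$ by disjoint cubes $B$ of side $J$. The group $B$ consists of the variables attached to the pairs of sites in $B$. Regard $\cos q$ and $\sin q$ as vectors in $\R^B$. Let $P$ be the orthogonal projection onto the span of $\cos q(t)$ and $\sin q(t)$, $1\le t\le T$. Its rank is at most $2T_0$. Put
\begin{align*}
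g_B(q)&=\tfrac12\|(1-P)\cos q\|^2+\tfrac12\|(1-P)\sin q\|^2\\
&=\text{const}-\sum_{\{x,y\}\subset B,\ x\ne y}P_{xy}\cos(q_x-q_y).
\end{align*}
The first expression gives hypothesis (2) of Lemma~\ref{lem:shift}. The second gives (1), with $n_*=J^{2d}$ and $\Delta_*=J^\alpha e^{\beta J^\theta}/(\ep\sigma)$. With products taken coordinatewise,
\[
D^2g_B(q(t))(u,u)=\|(1-P)(u\sin q(t))\|^2+\|(1-P)(u\cos q(t))\|^2 .
\]
This equals $\sum_{x\in B}u_x^2$ when $P(u\sin q(t))=P(u\cos q(t))=0$. These are at most $4T_0$ conditions for each $B$ and $t$.

Take $\tau=3s$. Impose the conditions above, and also require that $u$ vanish at the uncovered sites and on the cubes with $\tau_B\ne\tau$. Then \eqref{count} and \eqref{cut} give
\[
\omega(s)\le CJ^{-d/2}+CJ^{2d+\alpha}e^{\beta J^\theta}\frac s{\ep\sigma}.
\]
Let $r=\log(\ep\sigma/s)$. We may assume that $r$ is large, since $\omega\le1$. If $\beta=0$, we take $J=\lfloor e^{r/(\alpha+5d/2)}\rfloor$. If $\beta>0$, we take
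\begin{equation}\label{J}
J=\big\lfloor(r/2\beta)^{1/\theta}\big\rfloor .
\end{equation}
These choices give the stated bounds. \qed

\subsection{Proof of Proposition~\ref{pro:wegner} for translation invariant couplings}
Now the same variables act on all the cubes, and we use the high harmonics to tell the cubes apart. We keep the choice \eqref{J}, with $r$ large. The hypothesis on $s$ says that $r\ge\log(L_f/\sigma)$.

{\bf Step 1: Reduction to a box of polynomial size.}
Let $R=J^{n_0}$, where $n_0$ is a fixed integer with $n_0\theta>d+4$. Cover all but $o(N)$ sites of $\Lambda$ by disjoint cubes $Q$ of side $R$. On each $Q$ consider the system with periodic boundary conditions and with the bonds $|j|<R/2$. Let $z^Q$ be its orbit with the same initial data as $z$, and let $H^Q$ be its matrix.

For $x\in Q$ let $\rho(x)$ be the distance from $x$ to $\Z^d\setminus Q$, and put
\[
w(t)=\max_{x\in Q}e^{\beta\rho(x)^\theta}|z_x(t)-z^Q_x(t)|.
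\]
The bonds at $x$ of length less than $\rho(x)$ are the same in the two systems. The other bonds contribute at most $C\ep e^{-\beta\rho(x)^\theta}$ to the force and to the row of $D^2U$ at $x$. Moreover $\rho(x)^\theta\le\rho(y)^\theta+|x-y|^\theta$ and $\sum_j\Gamma(j)e^{\beta|j|^\theta}<\infty$. It follows that $w(t+1)\le CL_fw(t)+C\ep$, and so $w(t)\le\ep L_f^{CT_0}$ for $t\le T_0$.

Restrict $H$ and $\bigoplus_QH^Q$ to the sites with $\rho(x)\ge\sqrt R$. Summing along rows, we see that the two restrictions differ in norm by at most $\ep L_f^{CT_0}e^{-\beta R^{\theta/2}}$. This is less than $s$, because $\log(L_f/\sigma)\le r\le CJ$ and $R^{\theta/2}\ge J^{d/2+2}$. The sites removed are a fraction at most $CR^{-1/2}+o(1)$ of $\Lambda$. By interlacing,
\begin{equation}\label{boxes}
\NN(H,s)\le\sum_Q\NN(H^Q,2s)+NT\big(CJ^{-d/2}+o(1)\big).
\end{equation}

{\bf Step 2: The shift in the periodic box.}
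We drop the superscript $Q$ from the orbit. Let $n=R^d$, $M=n^3T_0^2$, $S_M=\sum_{k=1}^Mk^2$ and $B=[0,J)^d\cap\Z^d$. For $x\in Q$ define
\[
\Phi_x(q)=\big(e^{ikq_{x+y}}\big)_{y\in B,\ 1\le k\le M}.
\]
Let $P$ be the orthogonal projection onto the complex span of the vectors $\Phi_x(q(t))$, for $x\in Q$ and $1\le t\le T$. Its rank is at most $nT_0$. Put
\[
g(q)=\frac1{2J^dS_M}\sum_{x\in Q}\|(1-P)\Phi_x(q)\|^2 .
\]
Then $\nabla g(q(t))=0$. Expanding the squares shows that $g$ is a translation invariant sum of terms $e_k(q_x)e_l(q_{x+j})$, with $|j|<J$, with $k,l\le2M$, and with coefficients at most $J^C$. (The terms which depend on one site are assigned to a fixed $j$ with $|j|=1$, with $l=0$.) So Lemma~\ref{lem:shift} applies, with a single group and
\[
n_*\Delta_*\le e^{\beta J^\theta+C\log^2J}/(\ep\sigma).
\]

The Hessian of $g$ at $q(t)$ is $\|u\|^2-\mathcal Q_t(u)$, where
\[
\mathcal Q_t(u)=\frac1{J^dS_M}\sum_x\Big\|P\sum_{y\in B}u_{x+y}\,\phi_{x,y}\Big\|^2,\qquad \phi_{x,y}=\frac{\partial\Phi_x}{\partial q_{x+y}}(q(t)).
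\]
For each $t$ the angles $q_x(t)$, $x\in Q$, are independent and uniform. Hence, outside an event of probability $T_0n^3/M=1/T_0$, they are $n/M$-separated at each time $1\le t\le T$. Assume that this is the case.

Vectors $\phi_{x,y}$ with different $y$ are orthogonal. For $x\ne x'$, summation by parts gives
\[
|\langle\phi_{x,y},\phi_{x',y}\rangle|\le\frac{CM^2}{|q_{x+y}(t)-q_{x'+y}(t)|}\le\frac{CM^3}n .
\]
Thus the Gram matrix of the $\phi_{x,y}$ has norm at most $CS_M$, and
\[
\operatorname{tr}\mathcal Q_t=\frac1{J^dS_M}\sum_{x,y}\|P\phi_{x,y}\|^2\le\frac{C\operatorname{rank}P}{J^d}\le CnJ^{-d/2}.
\]
Since $\mathcal Q_t\ge0$, we have $D^2g(q(t))\ge1/2$ on a subspace of codimension at most $2\operatorname{tr}\mathcal Q_t$. We apply \eqref{count} with $2s$ in place of $s$ and with $\tau=12s$. This gives
\[
\frac{\EE\,\NN(H^Q,2s)}{nT}\le CJ^{-d/2}+Ce^{\beta J^\theta+C\log^2J-r}\le CJ^{-d/2}.
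\]
Together with \eqref{boxes} and \eqref{cut}, we obtain $\omega(s)\le CJ^{-d/2}\le Cr^{-\chi}$. \qed

\section{From determinants to entropy. Proof of Theorem~\ref{thm:main}}\label{sec:entropy}

The bound on $\Err(\eta)$ for $\beta=0$ follows by integrating the bound in Proposition~\ref{pro:wegner}. For $\beta>0$ we split the integral at $s_1=(\ep\sigma\eta)^{1/2}\le\ep\sigma^2/L_f$. This gives
\[
\Err(\eta)\le\int_0^{s_1}\omega(s)\,\frac{ds}s+\frac{\eta^2}{s_1^2}\le C\big(\log(\ep\sigma/\eta)\big)^{1-\chi}.
\]
It remains to prove \eqref{apost}. We cannot quote Pesin's formula \cite{Pe}, because the limit in $\Lambda$ is taken first. We prove a slightly more general statement.

\begin{pro}\label{pro:entropy}
The inequality \eqref{apost} holds for the law of $\xi$ conditioned on any event of positive probability, if $\EE$, $\LL$, $\omega$ and $\Err$ are computed with the conditioned law.
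\end{pro}

\begin{proof}
Conditioning increases $\omega$ by at most a constant factor, so that $\int_0^1\omega(s)\,ds/s<\infty$. Let $\GG_0$ be the $\sigma$-algebra generated by $\xi$ and $q(0)$.

Consider two orbits $z,\bar z$ with the same $\xi$, $q(0)$ and $Y_m$, where $m\ge C_f$. Write $(u,v)=z-\bar z$, using small representatives. Then $u(0)=0$ and $|u(t)|_\infty\le C_f2^{-m}$ for $t\le T+1$. By Taylor's formula and \eqref{bounds}, the equations \eqref{v} for $0\le t\le T$ and \eqref{lin} for $1\le t\le T$ hold along $\bar z$ with errors at most $C_f4^{-m}$ in each coordinate.

{\bf Step 1: The entropy of very small cells.}
Let $\Psi:v(0)\mapsto(u(1),\dots,u(T+1))$ be the solution operator of the exact linearized equations along $\bar z$, with $u(0)=0$. The true difference $u$ is within $C_f^T4^{-m}$ of $\Psi v(0)$. So there is $C_*=C_*(f)$ such that $|\Psi v(0)|_\infty\le C_f2^{-m}$ whenever $m\ge C_*T$. This confines $v(0)\in\R^N$ to an ellipsoid. A Euclidean ball of radius $\rho\sqrt N$ in $\R^N$ has volume at most $(C\rho)^N$. Hence, given $\GG_0$, the value of $Y_m$ taken by $\bar z$ has probability at most
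\[
\big(C_f\sqrt T\,2^{-m}\big)^N\det(\Psi^\top\Psi)^{-1/2}.
\]

Let $\RR$ be the $NT\times N(T+1)$ matrix of the equations \eqref{lin} with $u(0)=0$. It consists of $H$ and $N$ more columns, and $\RR\Psi=0$. The square matrix $\hat\RR:u\mapsto(u(1),\RR u)$ is block triangular, with $\det\hat\RR=\mathbf b^{-1}$ and $\|\hat\RR^{-1}\|\le C_f^T$. The product of $\hat\RR$ with the square matrix $[\Psi,\RR^\top]$ is block triangular, with diagonal blocks $b_0$ and $\RR\RR^\top$. The columns of $\Psi$ are orthogonal to those of $\RR^\top$, so taking determinants gives
\[
\det(\Psi^\top\Psi)^{1/2}=\mathbf b\,\det b_0\,\det(\RR\RR^\top)^{1/2}.
\]
We have $\RR\RR^\top\ge H^2$. We also have $\RR\RR^\top\ge s_T^2$, with $s_T=C_f^{-T}$. Comparing ordered eigenvalues, $\det(\RR\RR^\top)^{1/2}\ge\prod_E\max(|E|,s_T)$, where $E$ runs over the eigenvalues of $H$. Finally,
\[
\log\max(|E|,s_T)\ge\log|E-i\eta|-\int_{s_T}^\infty\mathbf 1_{|E|\le s}\,\frac{\eta^2\,ds}{s(s^2+\eta^2)}.
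\]
By Fatou's lemma, for $m\ge C_*T$,
\begin{equation}\label{fine}
\liminf_\Lambda\frac{\Ent(Y_m\mid\GG_0)}{NT}\ge\frac{m\log2}T+\LL(\eta)-\Err(\eta)-o(1),
\end{equation}
where $o(1)\to0$ as $T\to\infty$, uniformly in $m$.

{\bf Step 2: Refining the cells adds little information.}
Fix $0<\kappa\le1/4$ and a large $m_0$, and let $m_{j+1}=\lfloor3m_j/2\rfloor$. For large $T$, let $k$ be the first index with $m_k\ge C_*T$. Then $m_k\le2C_*T$. Let $Z$ be the list of the cells of level $\lceil(1+2\kappa)m_k\rceil$ which contain the angles $q_x(T+1)$. We have
\begin{equation}\label{Z}
\Ent(Z)\le N\big((1+2\kappa)m_k+1\big)\log2 .
\end{equation}
Fix $j<k$ and write $m=m_j$, $m'=m_{j+1}$, $s=2^{-\kappa m}$. Let $\GG$ be generated by $\GG_0$, $Z$ and $Y_m$. We claim that
\begin{equation}\label{refine}
\Ent(Y_{m'}\mid\GG)\le Cm\,\EE\,\NN(H,s)+C_f\,m\,s^{1/3}NT .
\end{equation}

Let $\bar z$ be a copy of $z$ which is conditionally independent of $z$ given $\GG$. Conditioning also on $\bar z$ does not change the left-hand side of \eqref{refine}. The matrix $\bar H$ of $\bar z$ has the same law as $H$. The vector $u=(u(1),\dots,u(T))$ satisfies
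\[
|\bar Hu|_\infty\le C_f\big(4^{-m}+2^{-(1+2\kappa)m'}\big)\le C_f\,s^22^{-m'}.
\]
Let $\Pi$ be the spectral projection of $\bar H$ for $[-s,s]$. Then $\|(1-\Pi)u\|\le C_f\,s2^{-m'}\sqrt{NT}$. The vector $\Pi u$ lies in a ball of radius $C2^{-m}\sqrt{NT}$ in a space of dimension $\NN(\bar H,s)$. We can therefore specify it with precision $4^{-m}\sqrt{NT}$ by a variable with at most $(C2^m)^{\NN(\bar H,s)}$ values. This accounts for the first term in \eqref{refine}.

Given this variable we know $u$, and by \eqref{v} also $v$, with root mean square error at most $C_f\,s2^{-m'}$. Lemma~\ref{lem:fano} then gives the second term in \eqref{refine}.

{\bf Step 3: Conclusion.}
By the chain rule, $\Ent(Y_{m_k}\mid\GG_0)$ is at most the sum of $\Ent(Y_{m_0}\mid\xi)$, $\Ent(Z)$ and the terms \eqref{refine}. Divide by $NT$, take the limit in $\Lambda$, and then let $T\to\infty$. The term $m_k\log2/T$ cancels between \eqref{fine} and \eqref{Z}. We obtain
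\[
\EE h\ge\LL(\eta)-\Err(\eta)-4C_*\kappa-C_f\sum_{j\ge0}m_j\big(\omega(2^{-\kappa m_j})+2^{-\kappa m_j/3}\big).
\]
The function $\omega$ is monotone, $\int_0^1\omega(s)\,ds/s<\infty$, and $m_j$ grows geometrically. So the sum tends to zero as $m_0\to\infty$. We let $m_0\to\infty$ and then $\kappa\to0$.
\end{proof}

\section{Coupling hyperbolic episodes}\label{sec:coupling}

This section is deterministic. We fix an orbit of the finite system. For a site $x$ we write
\[
D(s,t)=\|Df(z_x(t-1))\cdots Df(z_x(s))\|,\qquad D(s,s)=1 .
\]

\begin{defi}
A \emph{$G$-episode} is a set $\{x\}\times[t_1,t_2]\subset\Lambda\times[1,T]$ such that $3\le t_2-t_1\le G$ and
\[
D(t_1,s)\,D(t,t_2)\le G\,D(t_1,t_2)\qquad\text{for }t_1\le s\le t\le t_2 .
\]
Its \emph{growth} is $D(t_1,t_2)$.
\end{defi}

The next lemma says that the rest of the lattice can cancel at most a factor of about $1/\eta$ in the growth of each episode. The essential point is that $\eta$ may be almost as small as $\ep^2$, whereas $\Err(\eta)$ is already small when $\eta\ll\ep$.

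\begin{lem}\label{lem:coupling}
There is a constant $C_0$ with the following property. Suppose that $(L_fG)^{C_0}\ep^2\le\eta\le\ep$, and that the orbit has $k$ disjoint $G$-episodes with growths $D_1,\dots,D_k$. Then
\[
\mathbf b\,|\det(H-i\eta)|\ge\big(\eta L_f^{-C_0}\big)^{N+k}\,D_1\cdots D_k .
\]
\end{lem}

\begin{proof}
Write $H=H^0+M$, where $M$ is the term $D^2U$. Then $\|M\|\le C\ep$, and $M$ only connects points with the same time. The matrix $H^0$ is a direct sum of tridiagonal matrices, one for each site. A subscript denotes the restriction of a matrix to a set of indices.

{\bf Step 1: One episode.}
At a fixed site put $\Delta[s,t]=|\det H^0_{[s,t]}|\,b_s\cdots b_t$, with $\Delta[s,s-1]=1$. The solution of the three term recursion with $u(s-1)=0$ and $u(s)=1$ satisfies $|u(t+1)|=\Delta[s,t]$.

By \eqref{v}, the norm of the matrix $(u(t_1),u(t_1+1))\mapsto(u(t_2),u(t_2+1))$ is $D(t_1,t_2)$, up to a factor $L_f^{\pm C}$. Up to signs and factors of the same kind, its entries are the four numbers $\Delta[s_1,s_2]$ with $s_1\in\{t_1+1,t_1+2\}$ and $s_2\in\{t_2-1,t_2\}$. So one of these four intervals $I=[s_1,s_2]$ satisfies
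\begin{equation}\label{I}
\Delta[s_1,s_2]\ge L_f^{-C}D(t_1,t_2).
\end{equation}
In the same way, $\Delta[s_1,s-1]\le L_f^CD(t_1,s)$ and $\Delta[t+1,s_2]\le L_f^CD(t,t_2)$ for $s\le t$ in $I$. By Cramer's rule,
\[
|(H^0_I)^{-1}(s,t)|=b_t\,\frac{\Delta[s_1,s-1]\,\Delta[t+1,s_2]}{\Delta[s_1,s_2]}\le L_f^CG .
\]
Hence $\|(H^0_I)^{-1}\|\le L_f^CG^2$.

{\bf Step 2: Elimination of the episodes.}
Let $S$ be the union of the $k$ intervals $I$, and let $S'$ be its complement in $\Lambda\times[1,T]$. Then $|S|\le kG$. No two of the intervals are adjacent, so $A=H^0_S-i\eta$ has one diagonal block for each interval. With respect to $S,S'$ we write
\[
H-i\eta=\begin{pmatrix}A+M_S&B+M'\\(B+M')^\top&H_{S'}-i\eta\end{pmatrix},
\]
where $B$ comes from $H^0$ and $M'$ comes from $M$.

The hypothesis implies $(L_fG)^{C_0}\ep\le1$. For large $C_0$ we thus have $\|(H^0_S)^{-1}(M_S-i\eta)\|\le1/(2G)$, and so
\begin{equation}\label{detS}
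|\det(A+M_S)|\ge2^{-k}\prod_I|\det H^0_I| .
\end{equation}
Let $\Sigma$ be the Schur complement of $A+M_S$. Its inverse is a block of $(H-i\eta)^{-1}$, so $\|\Sigma^{-1}\|\le1/\eta$. Keeping the terms of $\Sigma$ of order at most one in $M$, we obtain
\begin{equation}\label{Sigma}
\Sigma_0=H_{S'}-i\eta-B^\top\big(A^{-1}-A^{-1}M_SA^{-1}\big)B-B^\top A^{-1}M'-M'^\top A^{-1}B .
\end{equation}
The difference $\Sigma-\Sigma_0$ has rank at most $2kG$. Its norm is at most $(L_fG)^C\ep^2$, which is at most $\eta/(4G)$ for large $C_0$. Therefore
\begin{equation}\label{detSigma}
|\det\Sigma|\ge2^{-k}|\det\Sigma_0|,\qquad\|\Sigma_0^{-1}\|\le2/\eta .
\end{equation}

{\bf Step 3: A triangular minor.}
For $e=(x,t)$ let $e^+=(x,t+1)$. Let $S''=\{e\in S':e^+\in S'\}$. Then $|S'\setminus S''|\le N+k$. Consider the matrix $\big(\Sigma_0(e,\tilde e^{\,+})\big)_{e,\tilde e\in S''}$.

The row $e$ of $B^\top$ vanishes unless $e$ comes immediately after an interval $I$. The column $\tilde e^{\,+}$ of $B$ vanishes unless $\tilde e^{\,+}$ comes immediately before an interval $\tilde I$. The matrix $A^{-1}$ preserves each interval, and $M$ preserves time. So a term of \eqref{Sigma} which contains $B$ can contribute to the entry $(e,\tilde e^{\,+})$ only in one of three situations:
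\begin{itemize}
\item $I$ and $\tilde I$ have a time in common;
\item the time of $\tilde e^{\,+}$ is a time of $I$;
\item the time of $e$ is a time of $\tilde I$.
\end{itemize}
In all three, $\tilde e^{\,+}$ is earlier than $e$.

Consequently, when $\tilde e$ is not earlier than $e$, the entry comes from $H_{S'}$ alone. It equals $1/b(z_x(t))$ if $\tilde e=e=(x,t)$, and it is zero otherwise. So this minor of $\Sigma_0$ is triangular, with determinant $\prod_{S''}b^{-1}$.

By Jacobi's identity, the quotient of this minor by $\det\Sigma_0$ is, up to sign, a minor of $\Sigma_0^{-1}$ of order $|S'\setminus S''|$. Using \eqref{detSigma} and $b\ge1/L_f$, we get
\[
|\det\Sigma_0|\prod_{S'}b\ge\Big(\frac\eta{2L_f}\Big)^{N+k}.
\]
Since $\det(H-i\eta)=\det(A+M_S)\det\Sigma$, the lemma follows from this bound, \eqref{I}, \eqref{detS} and \eqref{detSigma}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:cont}, \ref{thm:horse} and \ref{thm:std}}\label{sec:appl}

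To find episodes we use only two facts, which hold for every $\xi$. The sequence $t\mapsto z_x(t)$ is a $C\ep$-pseudo-orbit of $f$, and each point $z_x(t)$ is uniformly distributed.

\subsection{The limit of weak coupling (Theorem~\ref{thm:cont})}
Let $\lambda(z)\ge0$ be the Lyapunov exponent of $f$, so that $h(f)=\int\lambda$ by \cite{Pe}. By Oseledets' theorem, for almost every $z\in\T^2$,
\begin{equation}\label{osel}
\max_{0\le s\le t\le5\ell}\big|\log\|Df^{t-s}(f^sz)\|-\lambda(z)(t-s)\big|=o(\ell),\qquad\ell\to\infty .
\end{equation}
Take $\ell=\lfloor c_f\log(1/\ep)\rfloor$. If $c_f$ is small then, during $5\ell$ steps, the products of $Df$ along a $C\ep$-pseudo-orbit are within $1/2$ of the products along the true orbit with the same starting point.

Fix an integer $n$ and a number $\lambda_*>0$. The terms $o(\cdot)$ below refer to $\ep\to0$, and they are uniform in $\xi,\Lambda,x,t_1$. Apply \eqref{osel}, in the sense of convergence in measure, at the points $z_x(t_1+j\ell)$, $0\le j\le n$. Outside an event of probability $o(1)$, we get
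\begin{equation}\label{window}
\log D(s,t)=\lambda\,(t-s)+o(\ell),\qquad\lambda=\lambda(z_x(t_1)),
\end{equation}
for $t_1\le s\le t\le t_1+n\ell$ with $t-s\le4\ell$. Indeed, each such $[s,t]$ lies in one of the windows of length $5\ell$. The exponents of consecutive windows differ by $o(1)$, because these windows overlap.

Suppose that $\lambda\ge\lambda_*$. Then the restriction $t-s\le4\ell$ can be removed by the avalanche principle \cite[Proposition 2.2]{GS}. It concerns matrices $A_1,\dots,A_p\in SL(2,\R)$ of norm at least $m_*\ge p$, for which the numbers $\delta_j=\log\big(\|A_{j+1}\|\,\|A_j\|/\|A_{j+1}A_j\|\big)$ are less than $\frac12\log m_*$. It states that
\[
\log\|A_p\cdots A_1\|=\sum_j\log\|A_j\|-\sum_j\delta_j+O(p/m_*).
\]
We apply it after cutting $[s,t]$ into at most $n$ pieces with lengths between $\ell$ and $2\ell$. By \eqref{window}, $\delta_j=o(\ell)$ and we may take $m_*=e^{\lambda_*\ell/2}$.

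Thus $\{x\}\times[t_1,t_1+n\ell]$ is a $G$-episode, with $G=\ep^{-o(1)}$ and with growth $e^{\lambda n\ell+o(\ell)}$. Divide the time axis of each site into disjoint intervals of this length, and keep those which are episodes for the reason above. Lemma~\ref{lem:coupling} with $\eta=\ep^{3/2}$ gives, for any law of $\xi$,
\[
\LL(\ep^{3/2})\ge\int_{\{\lambda\ge\lambda_*\}}\lambda-\frac2{c_fn}-o(1).
\]
Since $n$ and $\lambda_*$ are arbitrary, $\LL(\ep^{3/2})\ge h(f)-o(1)$, uniformly in the law of $\xi$.

Fix $\delta>0$, and suppose that the event $\{h<h(f)-\delta\}$ has probability $\pi_\ep>0$. Conditioning on it multiplies $\omega$ by at most $1/\pi_\ep$. So Proposition~\ref{pro:entropy} gives $\delta\le o(1)+\Err(\ep^{3/2})/\pi_\ep$, where $\Err$ refers to the original law. By Theorem~\ref{thm:main}, $\Err(\ep^{3/2})\to0$, and hence $\pi_\ep\to0$. The matching upper bound is Lemma~\ref{lem:upper}. \qed

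\subsection{Entropy from a horseshoe (Theorem~\ref{thm:horse})}
In this subsection constants may depend on $f$, $X$ and $\sigma$. Choose $\nu'$ and $\kappa$ with
\[
2-\dim X<\nu'<\nu,\qquad 0<\kappa<1/3,\qquad\gamma(1-3\kappa)>\nu .
\]
The lower box dimension of $X$ is at least $\dim X$. So for small $\ep$ the $\ep$-neighborhood of $X$ has area at least $\ep^{\nu'}$.

Suppose that $z_x(t_0)$ is within $\ep$ of a point $\bar z(t_0)\in X$, and let $\bar z(t)$ be the orbit of this point under $f$. Let $\bar D(s,t)$ be the expansion of the unstable direction along $\bar z$ between the times $s\le t$. It is multiplicative, and it grows exponentially in $t-s$. It is comparable to the norms of $Df^{t-s}(\bar z(s))$ and of its inverse.

Let $t_1<t_0<t_2$ be the times closest to $t_0$ for which $\bar D(t_1,t_0)$ and $\bar D(t_0,t_2)$ are at least $\ep^{\kappa-1}$. Then $t_2-t_1\le C\log(1/\ep)$. The distance $w(t)=|z_x(t)-\bar z(t)|$ satisfies, as long as it stays small,
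\[
w(t)\le C\ep\,\bar D(t_0,t)+C\sum_{t_0\le s<t}\bar D(s,t)\,w(s)^2,\qquad t\ge t_0 .
\]
Since $\ep\sum_{t_0\le s\le t_2}\bar D(t_0,s)\le C\ep^\kappa$, induction gives $w(t)\le2C\ep\bar D(t_0,t)$ up to time $t_2$. The same argument applies backwards in time. So $w\le C\ep^\kappa$ on $[t_1,t_2]$.

The matrices $Df$ along $z_x$ and along $\bar z$ therefore differ by at most $C\ep^\kappa$. Expanding the products, we see that their products over $[s,t]\subset[t_1,t_2]$ differ by at most
\[
C\bar D(s,t)\big((1+C\ep^\kappa)^{t-s}-1\big)=o(\bar D(s,t)).
\]
So $D$ is comparable to $\bar D$. Hence $\{x\}\times[t_1,t_2]$ is a $G$-episode, with $G=\lceil C\log(1/\ep)\rceil$ and with growth at least $c\,\ep^{2\kappa-2}$, provided that $G<t_0\le T-G$.

At each site we can select a fraction at least $1/(2G+1)$ of these times $t_0$ in such a way that the episodes are disjoint. Take $\eta=\ep^{2-3\kappa}$. For small $\ep$, Lemma~\ref{lem:coupling} applies, and each episode contributes at least $1$ to the logarithm of the lower bound. Thus $\LL(\eta)\ge\ep^{\nu'}/(2G+1)$. Theorem~\ref{thm:main} gives
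\[
h\ge\frac{\ep^{\nu'}}{2G+1}-C\ep^{\gamma(1-3\kappa)}\ge\ep^\nu . \qquad\qed
\]

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Consider the twist maps which have a horseshoe of dimension larger than $2-\gamma$. They form an open set, since the dimension of a horseshoe on a surface varies continuously with the map \cite{MM}.

This set contains every $f$ with $h(f)>0$. Indeed, by \cite{Pe} the area then has an ergodic component whose entropy equals its exponent $\lambda>0$. Katok's theorem \cite{Ka}, in the form of \cite[Theorem 3.3]{ACW}, gives for each $\delta>0$ a horseshoe with topological entropy at least $\lambda-\delta$, on which all exponents are at most $\lambda+\delta$ in modulus. We apply Young's formula \cite{Yo} to its measure of maximal entropy. It shows that the dimension of the horseshoe is at least $2(\lambda-\delta)/(\lambda+\delta)$.

By \cite[Theorem A]{BT}, every map with a non-hyperbolic periodic point is a $C^\infty$ limit of area preserving maps with positive metric entropy. The twist condition is open, so the first assertion follows. Finally, an exact map near $(q,p)\mapsto(q+p,p)$ has a fixed point which is degenerate or has index $+1$, by the Poincar\'e--Birkhoff theorem and the index formula. Its trace is at most $2$ and close to $2$, so it is not hyperbolic.
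\end{proof}

\subsection{Coupled standard maps (Theorem~\ref{thm:std})}
Here $a=b=1$ and $a'_{t-1}=1+K\cos q(t)$, and $L_f\le CK$.

{\bf Part A.}
The matrix $H$ differs from the diagonal matrix $(-K\cos q_x(t))$ by at most $C$ in norm. Hence so do their ordered eigenvalues. Each $q_x(t)$ is uniform, so $\omega(s)\le C(1+s)/K$ and
\[
\LL(1)\ge\frac1{2\pi}\int_\T\log\max\big(1,K|\cos q|-C\big)\,dq\ge\log\frac K2-\frac{C\log K}K .
\]
Let $s_0=e^{-4\sqrt K}$. For large $K$ we have $s_0\le\ep\sigma^2/L_f$ and $\log(\ep\sigma/s_0)\ge3\sqrt K$. We use the bound $\omega(s)\le C(1+s)/K$ above $s_0$, and Proposition~\ref{pro:wegner} below $s_0$. This gives
\[
\Err(1)\le CK^{-1/2}+CK^{(1-\chi)/2}.
\]
By \eqref{apost}, $\EE h\ge\log(K/2)-CK^{-c}$. By Lemma~\ref{lem:upper}, $h\le\log(K/2)+CK^{-1}\log K$ for every $\xi$. Part A follows from Markov's inequality, after decreasing $c$.

{\bf Part B.}
By Part A we may assume $\ep\le e^{-\sqrt K}/\sigma$. Now $o(1)$ refers to $K\to\infty$, uniformly for $\ep$ in this range. In particular $L_f=\ep^{-o(1)}$. Let $\ell$ be the largest integer with $(4K)^{\ell+4}\le1/\ep$.

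We use the anti-integrable orbits of \cite{AA}. For every sequence of integers with $|n_t|\le K/20$, the map
\[
(q_t)\mapsto\Big(\arcsin\frac{q_{t+1}-2q_t+q_{t-1}+2\pi n_t}K\Big)
\]
is a contraction of $[-\pi/6,\pi/6]^\Z$. Its fixed point gives an orbit $(q_t,q_{t+1}-q_t)$ of $f$.

If two sequences differ at some $|t|\le\ell$, their orbits are at least $1/K$ apart at some $|t|\le\ell+1$. The maps $f^{\pm1}$ are $4K$-Lipschitz, so the two initial points are more than $2\ep$ apart. Hence the $\ep$-neighborhood of the set of initial points has area at least $c\,(K/20)^{2\ell}\ep^2=\ep^{o(1)}$.

Suppose that $z_x(t_0)$ lies in this neighborhood. For $|t-t_0|\le\ell+1$, the point $z_x(t)$ stays within $C\ep(4K)^{\ell+1}\le CK^{-3}$ of one of these orbits. So $\cos q_x(t)\ge1/2$ at these times. The solutions of
\[
u(t+1)=(2+K\cos q_x(t))\,u(t)-u(t-1)
\]
with $|u(t)|\ge|u(t-1)|$ then grow by a factor at least $K/4$ at each step. Thus
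\[
c\,(K/4)^{t-s}\le D(s,t)\le(4K)^{t-s}.
\]
Therefore $\{x\}\times[t_0-\ell,t_0+\ell]$ is a $G$-episode, with $G=C\,16^{2\ell}=\ep^{-o(1)}$ and with growth $\ep^{-2+o(1)}$.

We select disjoint episodes as in the previous subsection and take $\eta=\ep^{3/2}$. Lemma~\ref{lem:coupling} gives $\LL(\eta)\ge\ep^{o(1)}$. By Theorem~\ref{thm:main}, $h\ge\ep^{o(1)}-C\sigma^{-\gamma}\ep^{\gamma/2}$, which is positive for large $K$. \qed

\appendix
\section{Elementary properties of the entropy per site}\label{app}

\begin{lem}\label{lem:fano}
Let $X_1,\dots,X_n$ be random points, each uniform in $\T^2$. Let $\hat X_i$ be $\GG$-measurable points with $\frac1n\sum_i\EE|X_i-\hat X_i|\le\rho\,2^{-m}$, where $m\ge1$. Then the list of the cells of level $m$ which contain the $X_i$ has entropy at most $Cnm\rho^{1/3}$ given $\GG$.
\end{lem}

\begin{proof}
We may assume $\rho\le1$. If $X_i$ and $\hat X_i$ lie in different cells, then either $X_i$ is within $\sqrt\rho\,2^{-m}$ of the boundary of its cell, or $|X_i-\hat X_i|\ge\sqrt\rho\,2^{-m}$. On average over $i$, this has probability at most $C\sqrt\rho$. The lemma follows from Fano's inequality and concavity.
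\end{proof}

Fix $T$ and start the infinite system and the finite system from the same data in $\Lambda$. Since $\Gamma$ is summable, the distance between the two orbits, averaged over $\Lambda\times[0,T]$, tends to zero uniformly as $\Lambda$ grows. By Lemma~\ref{lem:fano}, the two versions of $Y_m$ have entropies which differ by $o(N)$. This justifies the use of finite systems.

The next bounds are versions of Ruelle's inequality. They hold for every $\xi$ for which $h$ is defined.

\begin{lem}\label{lem:upper}
For fixed $f$ we have $h\le h(f)+o(1)$ as $\ep\to0$, uniformly in $\xi$. For the standard map with $K\ge2$ we have $h\le\log(K/2)+CK^{-1}\log K$.
\end{lem}

\begin{proof}
Fix $n$ and $m$, and let $m'\to\infty$. The cells of level $m'$ at the times in $n\Z$ determine the orbit up to $C_f^n2^{-m'}$. By Lemma~\ref{lem:fano} it is enough to bound their entropy.

Given all these cells at time $kn$, the point $z_x((k+1)n)$ lies within $C_f^n(\ep+2^{-m'})2^{-m'}$ of a known translate of the image of a cell under $Df^n$. Here $Df^n$ is evaluated at the center of the cell of $z_x(kn)$. Since $\det Df^n=1$, this leaves at most $C\|Df^n\|$ possible cells when $\ep$ is small in terms of $n$. Hence $h\le\frac1n\big(\int\log\|Df^n\|+C\big)$. As $n\to\infty$, the right-hand side tends to $\int\lambda=h(f)$.

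For the standard map $p(t)=q(t+1)-q(t)$, so it is enough to consider the cells of level $m'$ of the angles. We have
\[
q_x(t+1)=2q_x(t)-q_x(t-1)+K\sin q_x(t)-\partial_xU(q(t)).
\]
Given the cells at the times $t-1$ and $t$, and for large $m'$, this leaves at most $K|\cos q_x(t)|+C$ cells for $q_x(t+1)$. So $h\le\frac1{2\pi}\int_\T\log(K|\cos q|+C)\,dq$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ap}]
Almost periodicity is a Borel condition which is invariant under the translations of the lattice. These act ergodically on $z$ for fixed $\xi$ in case {\bf T}, and on $(\xi,z)$ in case {\bf D}. So the condition has probability zero or one.

Suppose that it has probability one. The closure of an almost periodic orbit, in the product topology, is conjugate to a rotation of a compact group. Hence almost every ergodic component of $(F,\mu)$ has zero entropy, and so does $(F,\mu)$. The cells visited by a single site up to time $T$ then have entropy $o(T)$. By subadditivity over the sites, after averaging over $\xi$ in case {\bf D}, we get $h=0$.
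\end{proof}

\end{document}
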